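\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\lav}[1]{\Diamond_{\mathrm{Lav}}(#1)}
\newcommand{\lavminus}[1]{\Diamond^-_{\mathrm{Lav}}(#1)}
\newcommand{\GIS}{\mathrm{GIS}}
\newcommand{\GIC}{\mathrm{GIC}}
\newcommand{\wCC}{\mathrm{wCC}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{Generic Laver Diamond is Jensen's Diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

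\begin{abstract}
Viale derived the Generic Laver Diamond $\lav{\omega_2}$ from PFA, and Cox derived it from a weaker hypothesis about guessing models. We prove that for every regular uncountable $\kappa$, the principle $\lav{\kappa}$ is equivalent to $\Diamond_\kappa$ and to Stationary Condensation at $\kappa$. Hence $\lav{\omega_2}$ holds exactly when $2^{\omega_1}=\omega_2$. For the principle $\lav{\Gamma}$ relative to a class $\Gamma$:
\begin{enumerate}
\item We extend Cox's general theorem from $\Pi_1$ to $\Pi_2$ classes and prove its converse. Under large cardinals, the theorem fails for $\Sigma_2$ classes, for larger parameters, and without downward projection.
\item We construct Laver functions on internally stationary guessing models, provided that there is no measurable cardinal or that $\mathrm{NS}_{\omega_1}$ is saturated.
\item We answer Cox's question about weak Chang's Conjecture.
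\end{enumerate}
\end{abstract}

\maketitle

A $\Diamond_\kappa$ sequence (Jensen~\cite{Jensen}) predicts subsets of $\kappa$. The function that Laver~\cite{Laver} constructed on a supercompact cardinal predicts every set in the universe. Viale~\cite{Viale} found a form of Laver's principle that makes sense at small cardinals. In the formulation of Cox~\cite{Cox}, $\lav{\kappa}$ asks for one function $F:\kappa\to H_\kappa$ such that, given any set $b$ and any large regular $\theta$, stationarily many $M\in\wp_\kappa(H_\theta)$ collapse $b$ to $F(M\cap\kappa)$. The principle $\lav{\Gamma}$ also requires these $M$ to lie in the class $\Gamma$.

Viale obtained $\lav{\omega_2}$ from PFA. The main theorem of \cite{Cox} has two parts. The first says that $\lav{\omega_2}$ holds if $\mathfrak c=\omega_2$ and the class $\GIC$ of internally club guessing models is stationary. The second gives $\lav{\Gamma}$ for each stationary class $\Gamma$ that projects downward, has the Isomorphism Property, and is $\Pi_1$ definable from a parameter in $H_{\kappa^+}$. Cox also derived $\lav{\kappa}$ from the Stationary Condensation principle of Friedman--Holy~\cite{FH}, assuming that $\kappa$ is a successor or that a weak Chang's Conjecture fails.

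Our first theorem identifies the exact hypothesis for $\lav{\kappa}$.

\begin{theorem}\label{thm_main}
For every regular uncountable $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\Diamond_\kappa$;
\item $\lav{\kappa}$;
\item Stationary Condensation holds at $\kappa$;
\item some stationary subclass of $\wp_\kappa(V)$ has the Isomorphism Property.
\end{enumerate}
\end{theorem}

The closest earlier equivalences we know of concern targets of size at most $\kappa$. Habi\v{c}~\cite{Habic} describes $\Diamond_\kappa$ by generic embeddings, and Brodsky--Rinot~\cite{BR} describe it by elementary submodels of $H_{\kappa^+}$. The passage to arbitrary targets is a short L\"owenheim--Skolem argument.

Shelah~\cite{Shelah} proved that $2^\mu=\mu^+$ is equivalent to $\Diamond_{\mu^+}$ for every uncountable cardinal $\mu$. Also $\Diamond_\kappa$ holds in $L$, and after adding a Cohen subset of $\kappa$. Therefore:

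\begin{corollary}\label{cor_main}
For uncountable $\mu$, $\lav{\mu^+}$ holds if and only if $2^\mu=\mu^+$. For every regular uncountable $\kappa$, $\lav{\kappa}$ follows from $V=L$ and is forced by adding one Cohen subset of $\kappa$.
\end{corollary}

We turn to the second part of Cox's theorem. Call a class \emph{tame} if it projects downward and is $\Pi_2$ definable from a parameter in $H_{\kappa^+}$. The Isomorphism Property says that the collapses of the models $M$ with $M\cap\kappa=\alpha$ form a chain. We call a class \emph{narrow} if these collapses contain no antichain of size greater than $|\alpha|$ (Definition~\ref{def_classes}).

\begin{theorem}\label{thm_pi2}
For a tame class $\Gamma\subseteq\wp_\kappa(V)$, the following are equivalent:
\begin{enumerate}
\item $\lav{\Gamma}$;
\item $\Gamma$ has a tame stationary subclass with the Isomorphism Property;
\item $\Gamma$ has a tame stationary narrow subclass.
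\end{enumerate}
\end{theorem}

Each of the three requirements in tameness is optimal.

\begin{theorem}\label{thm_sharp}
If $\kappa$ is supercompact, there are stationary classes $\Gamma_1,\Gamma_2,\Gamma_3\subseteq\wp_\kappa(V)$ with the Isomorphism Property such that each $\lav{\Gamma_i}$ fails and:
\begin{enumerate}
\item $\Gamma_1$ projects downward and is $\Sigma_2$ in a parameter from $H_{\kappa^+}$;
\item $\Gamma_2$ projects downward and is $\Pi_1$ in a parameter from $H_{(2^\kappa)^+}$, hence from $H_{\kappa^{++}}$ if $2^\kappa=\kappa^+$;
\item $\Gamma_3$ is $\Pi_1$ in a parameter from $H_{\kappa^+}$.
\end{enumerate}
Relative to an almost huge cardinal, it is consistent that such classes exist for $\kappa=\omega_2$, with no bound on the parameter in \textup{(2)}.
\end{theorem}

The functions of Viale and Cox make their predictions on guessing models, which Theorem~\ref{thm_main} does not provide. Their constructions need these models to be internally club. We can partly replace $\GIC$ by the larger class $\GIS$ of internally stationary guessing models.

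\begin{theorem}\label{thm_gis}
Assume that $\mathfrak c=\omega_2$ and that $\GIS$ is stationary.
\begin{enumerate}
\item One function $F:\omega_2\to H_{\omega_2}$ guesses on $\GIS$ every set whose hereditary cardinality is below all measurable cardinals. In particular $\lav{\GIS}$ holds if there is no measurable cardinal.
\item If $\mathrm{NS}_{\omega_1}$ is saturated, then $\lav{\GIS}$ holds.
\end{enumerate}
\end{theorem}

Finally, \cite{Cox} ends with the following question. Let $\kappa$ be a successor and $F$ a $\lav{\Gamma}$ function. Is $F$ always a $\lav{\Gamma'}$ function for some $\Gamma'\subseteq\Gamma$ for which the weak Chang's Conjecture $\wCC(\Gamma')$ fails? For downward projecting classes the answer is yes if $F$ may be changed. As asked, the answer is no in the presence of $\Diamond_\kappa$ and a measurable cardinal above $\kappa$.

\begin{theorem}\label{thm_question}
Let $\kappa$ be a successor cardinal.
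\begin{enumerate}
\item If $\Gamma$ projects downward and $\lav{\Gamma}$ holds, then $\lav{\Gamma'}$ holds for some $\Gamma'\subseteq\Gamma$ such that $\wCC(\Gamma')$ fails.
\item If there is a measurable cardinal above $\kappa$, then every $\lav{\kappa}$ function $F$ is a $\lav{\Gamma}$ function for some downward projecting $\Gamma$ with this property: $\wCC(\Gamma')$ holds whenever $\Gamma'\subseteq\Gamma$ and $F$ is a $\lav{\Gamma'}$ function.
\end{enumerate}
\end{theorem}

Section~\ref{sec_defs} contains the definitions and two basic lemmas. Theorems~\ref{thm_main}, \ref{thm_pi2}, \ref{thm_sharp}, \ref{thm_gis} and \ref{thm_question} are proved in Sections~\ref{sec_main} to~\ref{sec_wcc}, in that order. Section~\ref{sec_end} states what remains open.

\begin{convention}
The cardinal $\kappa$ is regular and uncountable, and $\theta,\Omega$ range over regular cardinals above $\kappa$. The class $\wp_\kappa(V)$ consists of the sets $X$ with $|X|<\kappa$ and $\alpha_X:=X\cap\kappa\in\kappa$. Classes $\Gamma$ are subclasses of $\wp_\kappa(V)$. For extensional $X$, $\pi_X:X\to H_X$ is the transitive collapse and $\sigma_X=\pi_X^{-1}$.

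A \emph{structure on $H_\theta$} is an expansion of $(H_\theta,\in,\kappa)$ in a language contained in $V_\omega$. A \emph{model} is an $M\in\wp_\kappa(V)$ with $\kappa\in M\prec H_\theta$ for some $\theta$. It is a model \emph{at $\alpha$} if $\alpha_M=\alpha$.
\end{convention}

\section{$\lav{\Gamma}$ and $\lavminus{\Gamma}$}\label{sec_defs}

We use the following standard facts about a model $M$ at $\alpha$.
\begin{itemize}
\item Each element of $M$ of size less than $\kappa$ is a subset of $M$, and $\pi_M$ is the identity on $M\cap H_\kappa$. If $A\subseteq\kappa$ and $F:\kappa\to H_\kappa$ lie in $M$, then $\pi_M(A)=A\cap\alpha$ and $\pi_M(F)=F\res\alpha$.
\item If $\theta\in M$, then $X=M\cap H_\theta$ is a model at $\alpha$, $\pi_X=\pi_M\res X$, and $H_X=(H_{\pi_M(\theta)})^{H_M}$. Moreover $X\prec\mathfrak A$ for every structure $\mathfrak A\in M$ on $H_\theta$.
\end{itemize}
We also use L\'evy's theorem that $H_\nu\prec_{\Sigma_1}V$ for every uncountable cardinal $\nu$, and the closure of $\Sigma_n$ and $\Pi_n$ under bounded quantifiers in ZFC.

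For a transitive set $W'$ satisfying $\mathrm{ZFC}^-$, write $W\trianglelefteq W'$ if $W=W'$ or $W=(H_\nu)^{W'}$ for some infinite cardinal $\nu$ of $W'$. Among transitive sets satisfying $\mathrm{ZFC}^-$ this is a partial order, and the predecessors of any one of them form a chain.

\begin{definition}\label{def_classes}
A class $\Gamma$
\begin{itemize}
\item is \emph{stationary at $\theta$} if each structure on $H_\theta$ has an elementary substructure in $\Gamma$, and is \emph{stationary} if this holds for all large $\theta$;
\item \emph{projects downward} if $M\cap H_\theta\in\Gamma$ whenever $M\in\Gamma$ is a model and $\theta\in M$.
\end{itemize}
Let $T^\Gamma_\alpha=\{H_M\mid M\in\Gamma\text{ is a model at }\alpha\}$, ordered by $\trianglelefteq$. Then $\Gamma$
\begin{itemize}
\item has the \emph{Isomorphism Property} if each $T^\Gamma_\alpha$ is a chain;
\item is \emph{narrow} if for each $\alpha$, every set of pairwise incomparable elements of $T^\Gamma_\alpha$ has size at most $|\alpha|$.
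\end{itemize}
\end{definition}

Unlike \cite{Cox}, we impose downward projection and the Isomorphism Property on models only, since the other members of $\Gamma$ affect neither stationarity nor $\lav{\Gamma}$. The versions in \cite{Cox} imply ours. Note that a stationary class which projects downward is stationary at every $\theta$.

\begin{definition}
A function $F$ on $\kappa$ \emph{guesses $b$ on $\Gamma$} if the models $M\in\Gamma$ with $b\in M$ and $\pi_M(b)=F(\alpha_M)$ form a stationary class. It \emph{catches $b$ on $\Gamma$} if the same holds with $\pi_M(b)\in F(\alpha_M)$.

A \emph{$\lav{\Gamma}$ function} is an $F:\kappa\to H_\kappa$ that guesses every set on $\Gamma$. A \emph{$\lavminus{\Gamma}$ function} catches every set on $\Gamma$ and satisfies $|F(\alpha)|\le|\alpha|$ for all $\alpha$. The principles of the same names assert that such functions exist. We write $\lav{\kappa}$ for $\lav{\wp_\kappa(V)}$.
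\end{definition}

Suppose $F$ does not guess $b$ on $\Gamma$. Then there is a structure $\mathfrak A$ on some $H_\theta$, with $b$ among its constants, such that $\pi_X(b)\ne F(\alpha_X)$ for every $X\prec\mathfrak A$ in $\Gamma$. We call such an $\mathfrak A$ an \emph{obstruction} to $F$ guessing $b$. Obstructions to catching are defined with $\notin$ in place of $\ne$. Taking $X=M\cap H_\theta$ gives:

\begin{observation}\label{obs}
Suppose $\Gamma$ projects downward and $M\in\Gamma$ is a model. If $M$ contains an obstruction to $F$ guessing $b$, then $\pi_M(b)\ne F(\alpha_M)$. If it contains an obstruction to $F$ catching $b$, then $\pi_M(b)\notin F(\alpha_M)$.
\end{observation}

For $K=V$ the next lemma is Cox's theorem that $\lavminus{\Gamma}$ implies $\lav{\Gamma}$, which adapts an argument of Kunen. We repeat the proof because we also need a local form.

\begin{lemma}\label{lem_kunen}
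Let $\Gamma$ project downward, and let $K$ be $V$ or some $H_\theta$. Suppose $G$ catches every $b\in K$ on $\Gamma$, and $|G(\alpha)|\le|\alpha|$ for all $\alpha<\kappa$. Then some $F:\kappa\to H_\kappa$ guesses every $b\in K$ on $\Gamma$.
\end{lemma}
\begin{proof}
Write $G(\alpha)\subseteq\{z_{\alpha,i}\mid i<\alpha\}$. For $i<\kappa$ let $F_i(\alpha)=z_{\alpha,i}(i)$ if this is defined and lies in $H_\kappa$, and let $F_i(\alpha)=\emptyset$ otherwise. Suppose that each $F_i$ fails to guess some $b_i\in K$, with obstruction $\mathfrak A_i$. Then $B=\langle b_i\mid i<\kappa\rangle\in K$. Take a model $M\in\Gamma$, say at $\alpha$, which contains $B$ and $\langle\mathfrak A_i\mid i<\kappa\rangle$ and satisfies $\pi_M(B)\in G(\alpha)$. Then $\pi_M(B)=z_{\alpha,i}$ for some $i<\alpha$. So $\mathfrak A_i\in M$ and $\pi_M(b_i)=F_i(\alpha)$, contrary to Observation~\ref{obs}.
\end{proof}

A Laver function predicts entire collapses.

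\begin{lemma}\label{lem_whole}
Let $\Gamma$ project downward and let $F$ be a $\lav{\Gamma}$ function. Then the class of models $M\in\Gamma$ with $H_M=F(\alpha_M)$ is stationary at every $\theta$. Consequently
\[
\Gamma_F:=\{X\in\Gamma\mid X\text{ is extensional and }H_X\trianglelefteq F(\alpha_X)\}
\]
is stationary. It projects downward and has the Isomorphism Property.
\end{lemma}
\begin{proof}
Given a structure $\mathfrak A$ on $H_\theta$, use $F$ to guess $b=H_\theta$. This gives a model $M'\in\Gamma$ with $\mathfrak A\in M'$ and $\pi_{M'}(H_\theta)=F(\alpha_{M'})$. Then $M=M'\cap H_\theta$ lies in $\Gamma$, is elementary in $\mathfrak A$, and has collapse $F(\alpha_M)$. The last assertion holds because $\trianglelefteq$ is transitive and the predecessors of $F(\alpha)$ form a chain.
\end{proof}

\section{Equivalence of $\lav{\kappa}$ with $\Diamond_\kappa$}\label{sec_main}

\begin{lemma}\label{lem_diamond}
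For stationary $S\subseteq\kappa$, the principle $\Diamond_\kappa(S)$ is equivalent to $\lav{\{X\in\wp_\kappa(V)\mid\alpha_X\in S\}}$.
\end{lemma}
\begin{proof}
A Laver function for this class yields $\Diamond_\kappa(S)$, because $\pi_M(A)=A\cap\alpha_M$ for $A\subseteq\kappa$ in $M$, and $\alpha_M$ belongs to every club of $\kappa$ that lies in $M$.

Conversely, let $\langle E_\alpha\mid\alpha\in S\rangle$ be a $\Diamond_\kappa(S)$ sequence for subsets of $\kappa\times\kappa$. If $0<\alpha\in S$ and $(\alpha,E_\alpha)$ is wellfounded and extensional, let $F(\alpha)$ be the image of the point $0$ under its transitive collapse. Otherwise let $F(\alpha)=\emptyset$.

Let $b\in H_\theta$ and let $\mathfrak A$ be a structure on $H_\theta$. Take $N\prec\mathfrak A$ of size $\kappa$ with $\kappa\cup\{b\}\subseteq N$, and a bijection $e:\kappa\to N$ with $e(0)=b$. Put $E=\{(\xi,\eta)\mid e(\xi)\in e(\eta)\}$. For club many $\alpha$ we have $e[\alpha]\prec\mathfrak A$ and $e[\alpha]\cap\kappa=\alpha$. Pick such an $\alpha\in S$ with $E_\alpha=E\cap(\alpha\times\alpha)$, and let $M=e[\alpha]$. Then $e\res\alpha$ is an isomorphism of $(\alpha,E_\alpha)$ onto $(M,\in)$ taking $0$ to $b$. Hence $\pi_M(b)=F(\alpha)$.
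\end{proof}

As in \cite{Cox}, \emph{Stationary Condensation at $\kappa$} means that there is an $\in$-increasing, $\subseteq$-continuous sequence $\vec N=\langle N_\eta\mid\eta<\kappa\rangle$ of transitive sets such that, for every regular $\lambda\ge\kappa$, stationarily many $X\in\wp_\kappa(H_\lambda)$ collapse to some $N_\eta$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Lemma~\ref{lem_diamond} gives (1)$\Leftrightarrow$(2), and Lemma~\ref{lem_whole} gives (2)$\Rightarrow$(4).

(2)$\Rightarrow$(3). Let $F$ be a $\lav{\kappa}$ function. Put $N_0=\emptyset$ and take unions at limits. Let $N_{\eta+1}=F(\eta)$ if $F(\eta)$ is transitive and $N_\eta\in F(\eta)$. Otherwise let $N_{\eta+1}=N_\eta\cup\{N_\eta\}$. Each $N_\eta$ lies in $H_\kappa$.

By Lemma~\ref{lem_whole}, for every $\theta$ there are stationarily many models $M\prec H_\theta$ with $\vec N\in M$ and $H_M=F(\alpha)$, where $\alpha=\alpha_M$. For such $M$ we have $\vec N\res\alpha\in H_M$. Hence $N_\alpha\in H_M$, and so $H_M=N_{\alpha+1}$. This deals with all $\lambda>\kappa$. Each $x\in H_\kappa$ belongs to some such $M$, and thus to $H_M$. So $\bigcup_\eta N_\eta=H_\kappa$ and the $N_\eta$ form a club in $\wp_\kappa(H_\kappa)$, which deals with $\lambda=\kappa$.

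(3)$\Rightarrow$(1) and (4)$\Rightarrow$(1). Either hypothesis gives a stationary class $\Gamma$ such that each family
\[
\mathcal F_\alpha=\{\wp(\alpha)\cap W\mid W\in T^\Gamma_\alpha\}
\]
is wellordered by inclusion. Under (3) this is because the $N_\eta$ increase. Under (4), $\mathcal F_\alpha$ has at most one element.

We now follow Jensen's recursion. Given $\langle A_\gamma\mid\gamma<\alpha\rangle$, call $(A,C)$ \emph{bad at $\alpha$} if $A\subseteq\alpha$, $C$ is club in $\alpha$, and $A\cap\gamma\ne A_\gamma$ for all $\gamma\in C$. If some member of $\mathcal F_\alpha$ contains both coordinates of a bad pair, choose a bad pair $(A_\alpha,C_\alpha)$ from the least such member. Otherwise put $A_\alpha=\emptyset$.

Suppose $(A,C)$ is bad at $\kappa$. Take a model $M\in\Gamma$, say at $\alpha$, containing $A$, $C$ and $\langle A_\gamma\mid\gamma<\kappa\rangle$. Then $(A\cap\alpha,C\cap\alpha)\in H_M$ is bad at $\alpha$. So $(A_\alpha,C_\alpha)$ is defined, and by minimality it lies in $H_M$. By elementarity $(A',C')=\sigma_M(A_\alpha,C_\alpha)$ is bad at $\kappa$. But $\alpha\in C'$ and $A'\cap\alpha=A_\alpha$, a contradiction.
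\end{proof}

\section{Strengthening and converse of the general theorem from Cox~\cite{Cox}}\label{sec_pi2}

We prove Theorem~\ref{thm_pi2}. If $F$ is a $\lav{\Gamma}$ function, then $F\in H_{\kappa^+}$ and $\Gamma_F$ is the intersection of $\Gamma$ with a class that is $\Delta_1$ in $F$. So Lemma~\ref{lem_whole} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial.

For (3)$\Rightarrow$(1) we may assume that $\Gamma$ itself is stationary and narrow. By coding, we may take the parameters in its $\Pi_2$ definition to be $\kappa$ and some $p\subseteq\kappa$. By Lemma~\ref{lem_kunen} it suffices to build a $\lavminus{\Gamma}$ function. Like Laver, Viale and Cox, we use a recursion on minimal counterexamples. Here we minimize the level at which a counterexample is \emph{verified}, so the models need not compute $\Gamma$ correctly.

Consider the statement ``$\mathfrak A$ is an obstruction to $G$ catching $b$'', with $G$ as a variable. It asserts that there are $\theta$, $H=H_\theta$ and $P=\wp(H)$ such that $\mathfrak A$ is a structure on $H$ with $b$ as a constant, and
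\[
\forall X\in P\ \Big(X\prec\mathfrak A\ \wedge\ X\cap\kappa\in\kappa\ \wedge\ \pi_X(b)\in G(X\cap\kappa)\implies X\notin\Gamma\Big).
\]
Since $X\notin\Gamma$ is $\Sigma_2$, so is the whole statement. Fix a $\Pi_1$ formula $\psi$ such that it is equivalent in $V$ to $\exists w\,\psi(w,\mathfrak A,b,G,p,\kappa)$. Define
\begin{align*}
\Phi(G,p,\kappa)&:\iff\exists b\,\exists\mathfrak A\,\exists w\ \psi(w,\mathfrak A,b,G,p,\kappa),\\
\Psi(G,p,\kappa)&:\iff\Phi(G,p,\kappa)\text{, and }\Phi(G,p,\kappa)^{H_\nu}\text{ fails for all cardinals }\nu>\kappa.
\end{align*}
The superscript denotes relativization to the definable class $H_\nu$, so $\Psi$ makes sense in any model of $\mathrm{ZFC}^-$.

Fix a wellorder of $H_\kappa$ and define $G$ by recursion. Given $G\res\alpha$, let $\mathcal W_\alpha$ be the set of those $W\in T^\Gamma_\alpha$ which contain $G\res\alpha$ and $p\cap\alpha$ and satisfy $\Psi(G\res\alpha,p\cap\alpha,\alpha)$. For $W\in\mathcal W_\alpha$ let $b_W$ be the least element of $W$ such that
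\[
W\models\exists\mathfrak A\,\exists w\ \psi(w,\mathfrak A,b_W,G\res\alpha,p\cap\alpha,\alpha).
\]
Put $G(\alpha)=\{b_W\mid W\in\mathcal W_\alpha\}$.

\begin{claim}
$|G(\alpha)|\le|\alpha|$ for all $\alpha<\kappa$. In particular $G:\kappa\to H_\kappa$.
\end{claim}
\begin{proof}
Suppose $W,W'\in\mathcal W_\alpha$ and $W=(H_\nu)^{W'}$ for a cardinal $\nu$ of $W'$. Then $\nu>\alpha$, since $\alpha\in W$. As $W\models\Phi(G\res\alpha,p\cap\alpha,\alpha)$, this contradicts the truth of $\Psi$ in $W'$. So the elements of $\mathcal W_\alpha$ are pairwise incomparable, and narrowness applies.
\end{proof}

\begin{claim}
$G$ catches every set on $\Gamma$.
\end{claim}
\begin{proof}
Otherwise $\Phi(G,p,\kappa)$ holds. Consider the least cardinal $\nu>\kappa$ such that $H_\nu$ contains witnesses $b,\mathfrak A,w$ to it. It is a successor cardinal, so we may call it $\theta$. By L\'evy's theorem $\psi$ is absolute to $H_{\nu'}$ for every cardinal $\nu'>\kappa$. Therefore $H_\theta\models\Psi(G,p,\kappa)$.

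Since $\Gamma$ is stationary at $\theta$, there is a model $M\prec H_\theta$ in $\Gamma$, say at $\alpha$, with $G,p\in M$. Then $W=H_M$ belongs to $\mathcal W_\alpha$. Put $b=\sigma_M(b_W)$. By elementarity there are $w,\mathfrak A\in M$ such that $\psi(w,\mathfrak A,b,G,p,\kappa)$ holds in $H_\theta$, and hence in $V$. So $M$ contains an obstruction to $G$ catching $b$. But $\pi_M(b)=b_W\in G(\alpha)$, contrary to Observation~\ref{obs}.
\end{proof}

Thus $G$ is a $\lavminus{\Gamma}$ function, and Theorem~\ref{thm_pi2} follows.

\section{Optimality of the hypotheses}\label{sec_sharp}

Say that $X\in\wp_\kappa(V)$ \emph{omits} the ordinal $\xi$ if $\xi\in X$ and $\otp(X\cap\xi)\ne f(\alpha_X)$ for every $f:\kappa\to\kappa$ in $X$. If $\xi<\theta$, then $X$ omits $\xi$ exactly when $X\cap H_\theta$ does.

Let $\Delta$ project downward. Call $\xi$ \emph{hidden} for $\Delta$ if the members of $\Delta$ that omit $\xi$ form a class stationary at every $\theta>\xi$. By projection, it is enough to check this for arbitrarily large $\theta$.

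\begin{lemma}\label{lem_hidden}
Suppose $\Delta$ projects downward, has the Isomorphism Property, and is $\Delta_1$ in a parameter $q\in H_{\kappa^+}$. Suppose some ordinal is hidden for $\Delta$, and let $\xi_0$ be the least one. Then there are classes as in Theorem~\ref{thm_sharp}, except that the parameter for $\Gamma_2$ is $(q,\kappa,\xi_0)$.
\end{lemma}
\begin{proof}
An ordinal $\eta$ is not hidden if and only if there are $\theta_\eta>\eta$ and a structure $\mathfrak A_\eta$ on $H_{\theta_\eta}$ such that no $X\prec\mathfrak A_\eta$ in $\Delta$ omits $\eta$. This is $\Sigma_2$ in $q$ and $\kappa$. Now $\xi\le\xi_0$ means that no $\eta<\xi$ is hidden. So it can be written as $\exists w\,\chi(w,\xi)$, with $\chi$ a $\Pi_1$ formula in $q$ and $\kappa$. Put
\begin{align*}
\Gamma_1&=\{X\in\Delta\mid\exists\xi\le\xi_0\ (X\text{ omits }\xi\text{, or }X\cap\ORD\subseteq\xi)\},\\
\Gamma_2&=\{X\in\Delta\mid\xi_0\notin X\text{, or }X\text{ omits }\xi_0\},\\
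\Gamma_3&=\{X\in\Delta\mid\exists\xi,w\in X\ (\chi(w,\xi)\text{ and }X\text{ omits }\xi)\}.
\end{align*}
These classes have the stated complexity and inherit the Isomorphism Property. Fix $w_0$ with $\chi(w_0,\xi_0)$. Each class contains all $X\in\Delta$ which omit $\xi_0$ and contain $w_0$, so each is stationary.

Clearly $\Gamma_2$ projects downward. For $\Gamma_1$, suppose $M$ omits $\xi\le\xi_0$. If $\xi<\theta$ then $M\cap H_\theta$ omits $\xi$, and otherwise $M\cap H_\theta\cap\ORD\subseteq\xi$. The second alternative in the definition is also preserved, so $\Gamma_1$ projects downward.

Let $F:\kappa\to H_\kappa$. Put $f(\alpha)=F(\alpha)$ if $F(\alpha)$ is an ordinal, and $f(\alpha)=0$ otherwise. Let $M$ be a model in one of the three classes which contains $f$, $\xi_0$ and $\langle\mathfrak A_\eta\mid\eta<\xi_0\rangle$. Then $M$ omits no $\eta<\xi_0$. Indeed, otherwise $\mathfrak A_\eta\in M$, and $M\cap H_{\theta_\eta}$ would be an elementary substructure of $\mathfrak A_\eta$ in $\Delta$ omitting $\eta$. Since $\xi_0\in M$ and $\Gamma_3\subseteq\Gamma_1$, it follows in all three cases that $M$ omits $\xi_0$. Thus $\pi_M(\xi_0)\ne F(\alpha_M)$. So $F$ guesses $\xi_0$ on none of the classes.
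\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
In both cases we apply Lemma~\ref{lem_hidden} to a class
\[
\Delta=\{X\mid X\text{ is extensional and }(X\cap\kappa,H_X)\in q\},
\]
where $q\subseteq\kappa\times H_\kappa$ has size $\kappa$. Such a class is contained in $\wp_\kappa(V)$ and is $\Delta_1$ in $(q,\kappa)$.

First let $\kappa$ be supercompact. Let $q$ consist of the pairs $(\alpha,H_\nu)$ with $\alpha<\nu<\kappa$ and $\nu$ an uncountable cardinal. The models in $\Delta$ are those used in Magidor's characterization of supercompactness~\cite{Magidor}. The class projects downward and has the Isomorphism Property.

For $\theta>(2^\kappa)^+$, take an $|H_\theta|$-supercompactness embedding $j:V\to N$ with critical point $\kappa$. The set $\{j(f)(\kappa)\mid f:\kappa\to\kappa\}$ has size at most $2^\kappa$, so it misses some $\xi_\theta<(2^\kappa)^+$. In $N$, the set $j[H_\theta]$ belongs to $j(\Delta)$, omits $j(\xi_\theta)$, and is elementary in $j(\mathfrak A)$ for each structure $\mathfrak A$ on $H_\theta$. So the members of $\Delta$ omitting $\xi_\theta$ form a class stationary at $\theta$. Some $\xi$ equals $\xi_\theta$ for arbitrarily large $\theta$. It is hidden, and therefore $\xi_0<(2^\kappa)^+$.

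Now let $j:V\to N$ be an almost huge embedding with critical point $\kappa$. Then $\tau=j(\kappa)$ is inaccessible, and
\[
\xi:=\sup\{j(f)(\kappa)+1\mid f:\kappa\to\kappa\}<\tau.
\]
(Perlmutter~\cite{Perlmutter} calls this ordinal the clearance of $j$, and uses almost hugeness in the same way to get embeddings with fixed clearance and unbounded closure.) Let $\xi<\theta<\tau$. Reflecting the properties of $j[H_\theta]$ as above, we get stationarily many models $M\prec H_\theta$ such that $\alpha_M$ is inaccessible, $H_M=H_\nu$ for a regular $\nu$, $\xi\in M$, and
\begin{equation}\label{eq_tall}
f(\alpha_M)<\otp(M\cap\xi)\quad\text{for all }f:\kappa\to\kappa\text{ in }M.
\end{equation}

Let $g$ be generic for $\mathrm{Col}(\omega_1,{<}\kappa)$ and work in $V_\tau[g]$, where $\kappa=\omega_2$. Let $q$ consist of the pairs $(\alpha,H_\nu^{V[g\res\alpha]})$ with $\alpha<\nu<\kappa$ and $\nu$ an uncountable cardinal of $V[g\res\alpha]$. Again $\Delta$ projects downward and has the Isomorphism Property.

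Consider the models $M$ just found. By the $\kappa$-cc, each maximal antichain in $M$ is a subset of $M$. So $M[g]\cap V=M$, and the collapse of $M[g]$ is $H_\nu[g\res\alpha_M]=H_\nu^{V[g\res\alpha_M]}$. Hence $M[g]\in\Delta$. Each $f:\kappa\to\kappa$ in $M[g]$ is pointwise bounded by such a function in $M$, so $M[g]$ omits $\xi$ by~\eqref{eq_tall}. Finally, given a name for a structure $\mathfrak B$ on $H_\theta[g]$, we can take $M$ elementary with respect to its forcing relation, and then $M[g]\prec\mathfrak B$. So $\xi$ is hidden in $V_\tau[g]$.
\end{proof}

At a successor cardinal, examples like $\Gamma_1$ and $\Gamma_2$ cannot be found in ZFC alone.

\begin{proposition}
Suppose $\kappa$ is a successor and no $V_\eta$ with $\eta>\kappa$ satisfies ZFC. Then $\lav{\Gamma}$ holds for every stationary downward projecting class with the Isomorphism Property, whatever its complexity.
\end{proposition}
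\begin{proof}
Fix $\alpha$. If $M\in\Gamma$ is a model at $\alpha$, $V_\eta\in M$ and $\xi=\pi_M(\eta)$, put $R_\xi=\pi_M(V_\eta)$. By the Isomorphism Property this does not depend on $M$. The $R_\xi$ form a continuous increasing chain of transitive sets of size less than $\kappa$, of length at most $\kappa$. Let $G(\alpha)$ be its union.

Suppose the length is $\kappa$. Then $R_\delta\prec G(\alpha)$ for club many $\delta<\kappa$. This gives Separation in $G(\alpha)$, as $R_{\delta+1}$ contains all definable subsets of $R_\delta$. Collection follows from the regularity of $\kappa$, and the other axioms of ZFC are clear. So some $R_\delta=\pi_M(V_\eta)$ with $\delta>\alpha$ satisfies ZFC. Then so does $V_\eta$, and $\eta>\kappa$, a contradiction.

Hence $|G(\alpha)|<\kappa$. If there is a model at $\alpha$ then $\kappa=|\alpha|^+$, and otherwise $G(\alpha)=\emptyset$. So $|G(\alpha)|\le|\alpha|$. Also $\pi_M(b)\in G(\alpha_M)$ whenever $M\in\Gamma$ is a model, $b\in V_\eta$, and $b,V_\eta\in M$. Now apply Lemma~\ref{lem_kunen}.
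\end{proof}

\section{$\lav{\Gamma}$ and internally stationary guessing models}\label{sec_gis}

In this section $\kappa=\omega_2$. Every model $M$ includes $\omega_1$, so $H_M$ is correct about countability. A transitive set $W$ has the \emph{approximation property} if $A\in W$ whenever $A\subseteq z\in W$ and $A\cap a\in W$ for all countable $a\in W$. An extensional $X\in\wp_{\omega_2}(V)$ is \emph{guessing} if $H_X$ has the approximation property; for models this agrees with the usual definition~\cite{CK}.

A \emph{filtration} of a set is a continuous $\subseteq$-increasing $\omega_1$-sequence of countable sets with that union. Any two filtrations of a set agree on a club. For a filtration $\langle W_i\mid i<\omega_1\rangle$ of $W$, let $\operatorname{int}(W)=\{i\mid W_i\in W\}$, which is well defined modulo $\mathrm{NS}_{\omega_1}$; the notation is from \cite{CoxFA}. The class $\GIS$ consists of the guessing $X$ for which $\operatorname{int}(H_X)$ is stationary. For $\GIC$ it must contain a club.

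Both guessing and internal stationarity pass from a model $M$ to $M\cap H_\theta$ when $\theta\in M$. To see this, let $W'$ and $W$ be the respective collapses. Every subset in $W'$ of an element of $W$ lies in $W$, and $a\cap W\in W$ for every countable $a\in W'$. So a subset of some $z\in W$ that is approximated in $W$ is approximated in $W'$, and hence lies in $W$. Also $\operatorname{int}(W')\subseteq\operatorname{int}(W)$ modulo $\mathrm{NS}_{\omega_1}$.

The next lemma is known; see Cox--Krueger~\cite{CK} and Lambie-Hanson--Stejskalov\'a~\cite{LHS}.

\begin{lemma}\label{lem_kurepa}
Suppose the guessing models form a stationary class. If $\mathcal S\subseteq\wp(\omega_1)$ and $I=\{S\cap i\mid S\in\mathcal S,\ i<\omega_1\}$ has size at most $\omega_1$, then $|\mathcal S|\le\omega_1$. If also $\mathfrak c=\omega_2$, then $2^{\omega_1}=\omega_2$.
\end{lemma}
\begin{proof}
Take a guessing model $Q$ with $I\in Q$. Then $I\subseteq H_Q$, and so $\mathcal S\subseteq H_Q$ by approximation. For the second assertion, enumerate $H_{\omega_1}$ in type $\omega_2$. The proper initial segments of any $S\subseteq\omega_1$ all appear before some stage $\alpha<\omega_2$. By the first assertion, each $\alpha$ accounts for at most $\omega_1$ sets $S$.
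\end{proof}

With Corollary~\ref{cor_main}, this shows that ``internally club'' can simply be deleted from the first part of Cox's theorem.

Now assume the hypotheses of Theorem~\ref{thm_gis}. Fix a bijection $p:\omega_2\to H_{\omega_1}$, and let $\Gamma=\{X\in\GIS\mid p\in X\}$ and $T_\alpha=T^\Gamma_\alpha$. Then $\Gamma$ is stationary and projects downward. It is also tame. Indeed, membership in $\GIS$ depends only on $X\cap\omega_2$ and $H_X$, and the set of admissible pairs lies in $H_{\omega_3}$ by Lemma~\ref{lem_kurepa}. Every $W\in T_\alpha$ satisfies $W\cap H_{\omega_1}=p[\alpha]$.

The following is the argument behind Viale's Isomorphism Theorem~\cite{Viale}, arranged for internally stationary models.

\begin{lemma}\label{lem_compare}
Let $W,W'\in T_\alpha$.
\begin{enumerate}
\item If $a\in W\cap W'$ is a countable set of ordinals, then $\wp(a)\cap W=\wp(a)\cap W'$.
\item Let $\gamma\in W\cap W'$ be an ordinal with filtration $\langle a_i\mid i<\omega_1\rangle$. If $a_i\in W\cap W'$ for unboundedly many $i$, then $\wp(\gamma)\cap W=\wp(\gamma)\cap W'$.
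\item If $\operatorname{int}(W)\cap\operatorname{int}(W')$ is stationary, then $W$ and $W'$ are $\trianglelefteq$-comparable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The increasing enumeration of $a$ lies in both $W$ and $W'$, and they have the same subsets of each countable ordinal.

(2) Let $A\in\wp(\gamma)\cap W$ and let $c\in W'$ be countable. Choose $a_i\in W\cap W'$ including $c\cap\gamma$. By (1), $A\cap a_i\in W'$, and so $A\cap c\in W'$. By approximation $A\in W'$. The other inclusion is symmetric.

(3) We may assume that $\nu:=W\cap\ORD\le W'\cap\ORD$. Let $\gamma<\nu$ have filtration $\langle a_i\rangle$. For club many $i$ we have $a_i=W_i\cap\gamma=W'_i\cap\gamma$, so (2) applies. Thus $W$ and $W'$ have the same bounded subsets of $\nu$. In both, every set is coded by a set of ordinals, and every code can be decoded. So $W=W'$ if the heights agree. Otherwise $\nu$ is a cardinal of $W'$, since a bounded subset of $\nu$ coding a wellorder of type $\nu$ cannot lie in $W$. In that case $W=(H_\nu)^{W'}$.
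\end{proof}

We do not know whether $T_\alpha$ is always a chain. We can, however, bound what its members contain below any fixed ordinal.

\begin{lemma}\label{lem_levels}
For all $\alpha,\gamma<\omega_2$, the set
\[
P_\alpha(\gamma):=\bigcup\{\wp(\gamma)\cap W\mid\gamma\in W\in T_\alpha\}
\]
has size at most $\omega_1$.
\end{lemma}
\begin{proof}
Fix one filtration $\langle a_i\rangle$ of $\gamma$. For $\gamma\in W\in T_\alpha$ let $S_W=\{i\mid a_i\in W\}$. It includes $\operatorname{int}(W)$ modulo $\mathrm{NS}_{\omega_1}$, so it is unbounded. If $i\in S_W\cap S_{W'}$, then $S_W\cap i=S_{W'}\cap i$ by Lemma~\ref{lem_compare}(1) applied to $a_i$. Hence the sets $S_W$ have at most $\omega_1$ proper initial segments altogether. By Lemma~\ref{lem_kurepa} there are at most $\omega_1$ different sets $S_W$. By Lemma~\ref{lem_compare}(2), $S_W$ determines $\wp(\gamma)\cap W$, which has size at most $\omega_1$.
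\end{proof}

\subsection{Proof of Theorem~\ref{thm_gis}}

If $\mathrm{NS}_{\omega_1}$ is saturated, then $\Gamma$ is narrow by Lemma~\ref{lem_compare}(3). So part (2) follows from Theorem~\ref{thm_pi2}.

For part (1), choose for each $\alpha<\omega_2$ a guessing model $Q_\alpha$ containing $\langle P_\alpha(\gamma)\mid\gamma<\omega_2\rangle$. Put $\beta_\alpha=Q_\alpha\cap\omega_2$. The next claim uses the idea, familiar from Hamkins~\cite{Hamkins}, of placing an ultrafilter in a model by approximation.

\begin{claim}\label{clm_meas}
Let $M\in\Gamma$ be a model at $\alpha$, and let $\mu$ be a cardinal with $\mu,\wp(\mu)\in M$. If $\beta_\alpha\le\pi_M(\mu)$, then there is a measurable cardinal $\le\mu$.
\end{claim}
\begin{proof}
Write $Q=Q_\alpha$, $\beta=\beta_\alpha$, $W=H_M$ and $\mathcal B=\wp(\beta)\cap W$. Since $\wp(\mu)\in M$, we have $\mathcal B\in W$. For $\gamma<\beta$, Lemma~\ref{lem_levels} gives $P_\alpha(\gamma)\in Q\cap H_{\omega_2}$. So $P_\alpha(\gamma)$ and all its elements lie in $H_Q$ and are fixed by $\sigma_Q$.

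In particular, if $A\in\mathcal B$ then $A\cap\gamma\in H_Q$ for all $\gamma<\beta$. Each countable element of $H_Q$ meets $\beta$ in a bounded set. By approximation, $\mathcal B\subseteq H_Q$. We can therefore define a nonprincipal ultrafilter on the algebra $\mathcal B$ by
\[
U=\{A\in\mathcal B\mid\beta\in\sigma_Q(A)\}.
\]

Let $\langle A_\eta\mid\eta<\gamma\rangle\in W$ be a sequence from $\mathcal B$, with $\gamma<\beta$. As $\beta$ is closed under G\"odel pairing, the sequence is coded by an element of $\mathcal B$, and so it lies in $H_Q$. Hence $H_Q$ contains the function
\[
t:\beta\to P_\alpha(\gamma),\qquad t(\zeta)=\{\eta<\gamma\mid\zeta\in A_\eta\}.
\]
Put $s=\sigma_Q(t)(\beta)=\{\eta<\gamma\mid A_\eta\in U\}$. By elementarity $s\in P_\alpha(\gamma)$, so $s\in H_Q$ and $\sigma_Q(s)=s$. By elementarity again, $s$ is in the range of $t$. Thus
\begin{equation}\label{eq_fiber}
\exists\zeta<\beta\ \ \forall\eta<\gamma\ \ (A_\eta\in U\iff\zeta\in A_\eta).
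\end{equation}

For $\gamma=\omega$, \eqref{eq_fiber} shows that $U\cap c\in W$ for each countable $c\in W$. So $U\in W$ by approximation. For general $\gamma$, it shows that $U$ is $\beta$-complete in $W$. Hence $\sigma_M(U)$ witnesses that $\sigma_M(\beta)\le\mu$ is measurable.
\end{proof}

Put $G(\alpha)=Q_\alpha\cap H_{\omega_2}$ for $\omega_1\le\alpha<\omega_2$, and $G(\alpha)=\emptyset$ for $\alpha<\omega_1$. Then $|G(\alpha)|\le|\alpha|$. Let $K=H_\nu$ if $\nu$ is the least measurable cardinal, and let $K=V$ if there is none.

Each $b\in K$ is coded by a subset $A$ of an infinite cardinal $\mu\in K$. Let $M\in\Gamma$ be any model, say at $\alpha$, containing $b$, $A$, $\mu$ and $\wp(\mu)$. By Claim~\ref{clm_meas}, $\pi_M(\mu)<\beta_\alpha$. Hence $\pi_M(A)\in P_\alpha(\pi_M(\mu))\subseteq Q_\alpha$. Since $\pi_M(A)$ codes $\pi_M(b)$, we get $\pi_M(b)\in G(\alpha)$. So $G$ catches every $b\in K$ on $\Gamma$, and Lemma~\ref{lem_kunen} finishes the proof.\qed

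\section{$\lav{\Gamma}$ and weak Chang's Conjecture}\label{sec_wcc}

In \cite{Cox}, $\wCC(\Gamma)$ is the statement that $\Gamma$ is stationary and that, for stationarily many $\alpha<\kappa$,
\[
\sup\{\otp(X\cap\ORD)\mid X\in\Gamma,\ X\prec_{\Sigma_1}V,\ \alpha_X=\alpha\}\ge\alpha^+.
\]
In this section $\kappa$ is a successor, so $\alpha^+=\kappa$ on a final segment of $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm_question}]
(1) Let $F$ be a $\lav{\Gamma}$ function and let $\Gamma'=\Gamma_F$ be as in Lemma~\ref{lem_whole}. For $X\in\Gamma'$, $\otp(X\cap\ORD)$ is at most the rank of $F(\alpha_X)$, which is below $\kappa$. So $\wCC(\Gamma')$ fails. For a model $M\in\Gamma'$ and $b\in M$ we have $\pi_M(b)\in H_M\subseteq F(\alpha_M)$. Also $|F(\alpha)|\le|\alpha|$ on a final segment of $\kappa$. So $\lavminus{\Gamma'}$ holds, and Lemma~\ref{lem_kunen} gives $\lav{\Gamma'}$.

(2) Let $\mathcal U$ be a normal measure on $\mu>\kappa$. The set $S=\{\alpha\mid F(\alpha)=\emptyset\}$ is stationary. Let $\Gamma$ consist of the $X\in\wp_\kappa(V)$ such that, if $\alpha_X\in S$ and $\mu\in X$, then
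\begin{equation}\label{eq_long}
f(\alpha_X)<\otp(X\cap\mu)\quad\text{for all }f:\kappa\to\kappa\text{ in }X.
\end{equation}
This class projects downward. If $b\ne\emptyset$ and $M$ is a model with $\pi_M(b)=F(\alpha_M)$, then $\alpha_M\notin S$, and so $M\in\Gamma$. Thus $F$ guesses every nonempty set on $\Gamma$.

To see that $F$ guesses $\emptyset$, let $\mathfrak A$ be a structure on $H_\theta$, with $\theta>\mu$. Take a model $M_0\prec H_\Omega$ at some $\alpha\in S$, with $\mathfrak A,\mathcal U\in M_0$. We use the standard method of extending a model with a measure. Given a model $M$ with $M_0\subseteq M\prec H_\Omega$, choose $\zeta\in\bigcap(\mathcal U\cap M)$ and put
\[
M^+=\{h(\zeta)\mid h\in M\text{ is a function on }\mu\}.
\]
Then $M\cup\{\zeta\}\subseteq M^+\prec H_\Omega$, $|M^+|=|M|$, and $\zeta$ is above every element of $M\cap\mu$. Moreover $M^+\cap H_{\kappa^+}=M\cap H_{\kappa^+}$. Indeed, if $h(\zeta)\in H_{\kappa^+}$ then $h$ is constant on a set in $\mathcal U\cap M$, because $|H_{\kappa^+}|<\mu$.

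Let $\delta=\sup\{f(\alpha)+1\mid f\in M_0\cap{}^\kappa\kappa\}$, which is below $\kappa$. Starting from $M_0$, apply $M\mapsto M^+$ a total of $\delta$ times, taking unions at limits. The result is a model $M_\delta$ at $\alpha$. It has the same functions $\kappa\to\kappa$ as $M_0$, and $\otp(M_\delta\cap\mu)\ge\delta$. So $M_\delta\cap H_\theta$ lies in $\Gamma$ and is elementary in $\mathfrak A$. Since $F(\alpha)=\emptyset$, we conclude that $F$ is a $\lav{\Gamma}$ function.

Finally, suppose that $F$ is a $\lav{\Gamma'}$ function for some $\Gamma'\subseteq\Gamma$ and that $\wCC(\Gamma')$ fails. The class $\Gamma'$ is stationary, and models are $\Sigma_1$ elementary in $V$. So there are a club $C\subseteq\kappa$ and $f:\kappa\to\kappa$ such that $\otp(M\cap\ORD)\le f(\alpha_M)$ for all models $M\in\Gamma'$ with $\alpha_M\in C$. As $F$ guesses $\emptyset$ on $\Gamma'$, some model $M\in\Gamma'$ has $C,f,\mu\in M$ and $\alpha_M\in S$. Then $\alpha_M\in C$, which contradicts~\eqref{eq_long}.
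\end{proof}

In $L$ the question has a positive answer, by the condensation argument in \cite{Cox}. Every model at $\alpha$ collapses to a level of $L$ in which $\alpha$ is a cardinal. For all large $\alpha<\kappa$ these levels are bounded below $\kappa$, so one can take $\Gamma'$ to be the class of models in $\Gamma$. Since $\Diamond_{\omega_1}$ is consistent with a measurable cardinal, the question is independent of ZFC, relative to such a cardinal.

\section{Concluding remarks}\label{sec_end}

Theorem~\ref{thm_main} settles when $\lav{\kappa}$ holds, and Theorems~\ref{thm_pi2} and~\ref{thm_sharp} determine how far the general theorem of \cite{Cox} extends. Theorem~\ref{thm_gis} is only a partial result. We have not removed its extra hypotheses, and its proof depends on internal stationarity.

\begin{question}
Suppose $\mathfrak c=\omega_2$ and the class $\Gamma$ of all guessing sets is stationary. Must $\lav{\Gamma}$ hold? Does it at least hold when $\GIS$ is stationary?
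\end{question}

By Theorem~\ref{thm_pi2}, the conclusion is equivalent to the existence of a tame stationary class of guessing sets with the Isomorphism Property.

\end{document}
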